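\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Identification and confidence intervals in Wicksell's problem\\ for particles of unknown shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let randomly oriented particles be embedded in an opaque medium that is observed only on a plane section. We study the distribution function $F$ of particle volume when the shapes are arbitrary, random and unknown. If shape is independent of volume, then the section determines $F$ and the number of particles per unit volume, through an explicit recursion for the moments. Without independence it determines exactly three moments: two size distributions can produce identical sections if and only if their first three moments per unit volume agree. Under independence, for bounded particles, we construct confidence bands for $F$ that are valid whatever the shapes. We show that their width $1/\log n$ is the minimax rate over bounded densities. For smooth convex particles the mean volume is estimated at rate $\sqrt{n/\log n}$, with a normal limit, and the ordinary bootstrap is consistent.
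\end{abstract}

\section{Introduction}

A plane section through a tissue, a rock or a metal shows two-dimensional profiles of the particles inside it. Wicksell \cite{W25} asked how the sizes of the particles can be recovered from these profiles, and solved the problem for spheres. Later solutions also begin by specifying a shape, or a parametric family of shapes, although the shapes are hidden from the observer just as the sizes are. In this paper we determine what can be learned about the sizes when no shape is specified.

A \emph{particle} is a compact set $K\subset\R^3$ of volume $v(K)>0$. Its \emph{shape} is its class under rigid motions and dilations. A \emph{population} is a finite nonzero Borel measure $\mu$ on particles, which counts them per unit volume of the medium. Let
\[
m_p:=\int v(K)^p\,\mu(\mathrm dK),\qquad p=0,1,\ldots .
\]
Then $N:=m_0$ is the number density and $m_1$ is the volume fraction. Let $F$ be the distribution function of $v(K)$ under $\mu/N$, and call $N\dd F$ the \emph{size measure}.

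Let $O$ be a uniform random rotation. For a measurable, translation invariant function $h\ge0$ of a compact planar set, with $h(\emptyset)=0$, put
\begin{equation}\label{eq:S}
S_K(h):=\E\int_{\R}h\bigl(\{y\in\R^2:(y,z)\in OK\}\bigr)\dd z,
\qquad S_\mu(h):=\int S_K(h)\,\mu(\mathrm dK).
\end{equation}
The \emph{section measure} $S_\mu$ counts profiles per unit area of the plane. As is customary, we model the data as independent profiles $C_1,\ldots,C_n$ with distribution $P_\mu:=S_\mu/S_\mu(1)$.

For spheres, (\ref{eq:S}) reduces to an Abel equation, and the statistical theory is well developed. Groeneboom and Jongbloed \cite{GJ} showed that an isotonic estimator has error of order
\[
\varepsilon_n:=\sqrt{n^{-1}\log n},
\]
and Gili \emph{et al.} \cite{GJV} proved that it is efficient. Sen and Woodroofe \cite{SW}, whose paper is our starting point, justified bootstrap confidence intervals in the companion problem of a spherical star cluster seen in projection.

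Less is known for other particles. Copies of one \emph{known} convex body were treated by Santal\'o \cite{Sa} and by van der Jagt \emph{et al.} \cite{JJV}, who proved identifiability and consistency. Ellipsoids were taken up by Wicksell \cite{W26}. Cruz-Orive \cite{CO} solved the problem for spheroids that are all prolate or all oblate. He also proved the conjecture of Moran \cite{Mo} that the joint distribution of size and shape is not determined for general ellipsoids. For arbitrary shapes there are formulas for $m_1,m_2,m_3$ and for certain weighted means of the volume; see Jensen and Gundersen \cite{JG85}, Miles \cite{Mi} and Gittes \cite{Gi}. Such particles are counted by using pairs of parallel sections (Sterio \cite{St}). We know of no earlier result that recovers $F$ from a single section when the shapes are arbitrary.

Our first result is that this is possible whenever shape is independent of volume. For a profile $C$ and a line $\ell$ in its plane, let
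\[
R(C,\ell):=\pi\int_C\dist(x,\ell)\dd x .
\]
This is the ``rotator'' of Jensen and Gundersen \cite{JG93}. Let $\ell_{xy}$ be the line through $x$ and $y$, and for $p\ge2$ define
\begin{equation}\label{eq:ab}
a_p(C):=\int_C\int_C|x-y|^{3p-5}\dd x\dd y,\qquad
b_p(C):=\int_C\int_C|x-y|^{3p-5}R(C,\ell_{xy})\dd x\dd y .
\end{equation}
Let $a_1(C)$ be the area of $C$, and let $b_1:=2a_2$. If $C$ has a smooth boundary, with curvature $\kappa(s)$ and tangent line $\ell_s$ at arc length $s$, define also
\begin{equation}\label{eq:ab0}
a_0(C):=\int_{\partial C}\kappa(s)^2\dd s,\qquad
b_0(C):=\int_{\partial C}\kappa(s)^2R(C,\ell_s)\dd s .
\end{equation}
Theorem \ref{thm:id} shows that, under independence,
\begin{equation}\label{eq:rec}
r_p:=\frac{m_{p+1}}{m_p}=\frac{\E\, b_p(C_1)}{\E\, a_p(C_1)},\qquad p=1,2,\ldots .
\end{equation}
The distribution of the shapes has cancelled, and (\ref{eq:rec}) determines $F$. The particles need not be convex, smooth or connected. For smooth convex particles (\ref{eq:rec}) also holds with $p=0$, and $N=m_1/r_0$ is then an explicit formula for counting particles from one section.

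Our second result describes exactly what is lost without independence. By Theorem \ref{thm:three}, two size measures belong to populations with the same section measure if and only if
\[
m_1=\tilde m_1,\qquad m_2=\tilde m_2,\qquad m_3=\tilde m_3 .
\]
So every feature of the size distribution that sections determine for all populations is a function of the three classical moments. This remains true if all particles are known to be ellipsoids, or tetrahedra, or linear images of any other given body.

Section \ref{sec:id} contains the proofs of these two results. In Section \ref{sec:ci} we derive limit distributions for estimators of the $r_p$, prove that the bootstrap is consistent, and construct confidence bands for $F$ whose width has the minimax order. The Appendix gives the proof of the minimax lower bound.

\section{Identification}\label{sec:id}

\subsection{Shape independent of size}

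The following conditions on $\mu$ will be needed.
\begin{itemize}
\item[(a)] The diameters of the particles are bounded.
\item[(b)] Under $\mu/N$, the volume and the shape are independent.
\item[(c)] The particles are convex with $C^2$ boundaries, and all their principal curvatures lie in a fixed compact subinterval of $(0,\infty)$.
\end{itemize}
Condition (b) holds, in particular, when all particles are similar to one unknown body. Condition (c) is used only for $p=0$.

\begin{proposition}\label{prop:rot}
For every particle $K$ and every $p\ge1$,
\begin{equation}\label{eq:key}
S_K(a_p)=v(K)^p\,w_p(K)\quad\text{and}\quad S_K(b_p)=v(K)^{p+1}w_p(K),
\end{equation}
where $w_p(K)\in(0,\infty)$ depends only on the shape of $K$. The same holds for $p=0$ if $K$ is convex with a $C^2$ boundary.
\end{proposition}

\begin{proof}
Let $\sigma$ be the uniform probability measure on the unit sphere, and let $\Pi_{u,z}:=\{x:\langle x,u\rangle=z\}$. If $h$ is invariant under congruence, then $S_K(h)=\iint h(K\cap\Pi_{u,z})\dd z\,\sigma(\mathrm du)$.

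Fix a line $\ell$ in space, and let $\Pi_\theta$, $0\le\theta<\pi$, be the planes containing it, indexed by angle. In cylindrical coordinates about $\ell$,
\begin{equation}\label{eq:pappus}
\frac1\pi\int_0^\pi R(K\cap\Pi_\theta,\ell)\dd\theta=v(K).
\end{equation}
We show that both (\ref{eq:ab}) and (\ref{eq:ab0}) select a line about which the section plane is uniformly rotated.

For $f\ge0$ we have the following formula of Blaschke--Petkantschin type:
\begin{equation}\label{eq:bp}
\iint\int_{\Pi_{u,z}}\int_{\Pi_{u,z}}f(x,y,\Pi_{u,z})\,|x-y|\dd y\dd x\dd z\,\sigma(\mathrm du)
=\frac1{2\pi}\int_{\R^3}\int_{\R^3}\int_0^\pi f(x,y,\Pi_\theta)\dd\theta\dd y\dd x,
\end{equation}
where $\Pi_\theta$ turns about $\ell_{xy}$. Indeed, for fixed $u$, the measure $\mathrm dx\dd z$ on the left is Lebesgue measure on $\R^3$. Write $y=x+re$ with $e$ a unit vector orthogonal to $u$. Then $|x-y|\dd y$ is $2\pi r^2\dd r$ times the uniform law of $e$. Now $(u,e)$ is a uniform orthonormal pair, so $e$ may be drawn first, from $\sigma$. Finally, $2\pi r^2\dd r\,\sigma(\mathrm de)$ is one half of Lebesgue measure on $\R^3$.

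For $p\ge2$, (\ref{eq:pappus}) and (\ref{eq:bp}) give
\begin{equation}\label{eq:Sa}
S_K(a_p)=\frac12\int_K\int_K|x-y|^{3p-6}\dd x\dd y,\qquad S_K(b_p)=v(K)\,S_K(a_p).
\end{equation}
The first expression is homogeneous of degree $3p$ under dilations, which proves (\ref{eq:key}). In particular $w_2=1/2$. Since $S_K(a_1)=v(K)$, (\ref{eq:key}) holds for $p=1$ with $w_1=1$.

For $p=0$, consider a point $y\in\partial K$ and a plane through it with normal $u$. The plane meets the tangent plane at $y$ in a line of direction $\phi\in[0,\pi)$. It is obtained by turning the tangent plane about this line through an angle $\theta\in(0,\pi)$. With $u$ and $-u$ identified,
\[
\sigma(\mathrm du)=(2\pi)^{-1}\sin\theta\dd\theta\dd\phi .
\]
For fixed $u$, the coarea formula gives $\mathrm ds\dd z=\sin\theta\dd y$, where $\mathrm dy$ is surface measure. By Meusnier's theorem, $\kappa=k(y,\phi)/\sin\theta$, where $k(y,\phi)$ is the normal curvature. The powers of $\sin\theta$ cancel:
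\[
\kappa^2\dd s\dd z\,\sigma(\mathrm du)=(2\pi)^{-1}k(y,\phi)^2\dd\theta\dd\phi\dd y .
\]
Hence
\[
S_K(a_0)=\frac12\int_{\partial K}\int_0^\pi k(y,\phi)^2\dd\phi\dd y=:w_0(K),
\]
which is positive and invariant under dilations. The tangent line of the profile at $y$ is the axis about which $\theta$ is measured. So (\ref{eq:pappus}) gives $S_K(b_0)=v(K)w_0(K)$.
\end{proof}

\begin{theorem}\label{thm:id}
Under \textup{(a)} and \textup{(b)}, relation (\ref{eq:rec}) holds for every $p\ge1$. Within the class of populations satisfying \textup{(a)} and \textup{(b)}, the distribution $P_\mu$ determines $F$, and the measure $S_\mu$ determines both $F$ and $N$. If \textup{(c)} also holds, then (\ref{eq:rec}) holds for $p=0$.
\end{theorem}

\begin{proof}
Let $\bar w_p$ be the mean of $w_p$ under $\mu/N$. By (\ref{eq:key}) and (b),
\[
S_\mu(a_p)=m_p\bar w_p\quad\text{and}\quad S_\mu(b_p)=m_{p+1}\bar w_p .
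\]
These numbers are positive. They are finite by (a), and by (c) when $p=0$. Dividing gives (\ref{eq:rec}).

Let $G(\mathrm dv):=vF(\mathrm dv)/r_0$ be the volume-weighted distribution. Its moments are
\begin{equation}\label{eq:g}
g_j:=\int v^j\,G(\mathrm dv)=\frac{m_{j+1}}{m_1}=r_1\cdots r_j .
\end{equation}
They are determined by $P_\mu$, and they determine $G$ because $G$ has bounded support. The remaining assertions follow from
\begin{equation}\label{eq:FG}
\frac1{r_0}=\int v^{-1}G(\mathrm dv),\qquad F(x)=r_0\int_{(0,x]}v^{-1}G(\mathrm dv),\qquad N=\frac{S_\mu(a_1)}{r_0}.
\end{equation}
\end{proof}

\begin{remark}
The same proof works for $p\ge1$ if (a) is replaced by the requirements that the diameter have all moments and that $G$ be determined by its moments. The cancellation of an unknown nuisance distribution in a ratio has an analogue in measurement error models with two measurements; see Schennach \cite{Sc}.
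\end{remark}

\begin{remark}
The areas of the profiles alone would not suffice. The sections of an ellipsoid in a fixed direction have areas proportional to $1-\tau^2$, with $\tau$ uniform on $[-1,1]$, just as for a sphere. So congruent nonspherical ellipsoids give the same distribution of areas as some population of unequal spheres, and both populations satisfy (b).
\end{remark}

\subsection{Unrestricted populations}

We now drop (b). Fix a particle $K_0$ of volume one. For a $3\times3$ matrix $Q$, let $Q_{[2]}$ denote its upper left $2\times2$ corner. Call a measure on real positive definite matrices \emph{invariant} if it is preserved by $Q\mapsto OQO^T$ for all rotations $O$. Given such a measure $\lambda$, define a measure on linear images of $K_0$ by
\[
\int\varphi\dd\mu_\lambda:=\int(\det Q)^{1/2}\,\E\,\varphi(Q^{-1/2}\Gamma^TK_0)\,\lambda(\mathrm dQ),
\]
where $\Gamma$ is a uniform rotation. The particle indexed by $Q$ has volume $(\det Q)^{-1/2}$. So $\mu_\lambda$ has size measure $M$ exactly when $Q\mapsto(\det Q)^{-1/2}$ carries $\lambda$ to $vM(\mathrm dv)$.

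\begin{proposition}\label{prop:corner}
For each bounded $h$ there is a function $\Psi_h$ such that, for all invariant $\lambda$,
\[
S_{\mu_\lambda}(h)=\int\Psi_h(Q_{[2]})\,\lambda(\mathrm dQ),
\qquad 0\le\Psi_h(W)\le(\det W)^{1/2}\diam(K_0)\sup h .
\]
\end{proposition}

\begin{proof}
The measure $\mu_\lambda$ is rotation invariant, so $O$ may be omitted from (\ref{eq:S}). Write $B:=\Gamma Q^{1/2}=(B_1,b)$, where $B_1$ consists of the first two columns. Let $e$ be a unit normal to the range of $B_1$. Then $b=B_1y_0+se$ for some $y_0\in\R^2$, with $s^2=\det Q/\det Q_{[2]}$.

The section $C_z$ of $B^{-1}K_0$ at height $z$ is a translate of $\{y:B_1y+zse\in K_0\}$. Therefore
\[
(\det Q)^{1/2}\int h(C_z)\dd z=(\det Q_{[2]})^{1/2}\int h(\{y:B_1y+te\in K_0\})\dd t .
\]
The right side is a function of $B_1$ that satisfies the stated bound. Given $Q$, the matrix $B_1$ is uniformly distributed on the set $\{B_1:B_1^TB_1=Q_{[2]}\}$. So the expectation over $\Gamma$ depends only on $Q_{[2]}$.
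\end{proof}

We therefore need invariant measures with the same corner distribution and prescribed determinants. The basic case has four volumes. For $0<v_0<v_1<v_2<v_3$, let
\[
d_j:=\prod_{i\ne j}(v_j-v_i)^{-1}.
\]
These weights define the third divided difference. Up to a scalar, they are the only weights on the $v_j$ that annihilate all quadratic polynomials.

\begin{proposition}\label{prop:four}
There are random matrices $Q_0,\ldots,Q_3$ with invariant laws, depending measurably on $(v_0,\ldots,v_3)$, such that:
\begin{itemize}
\item[\textup{(i)}] $(\det Q_j)^{-1/2}=v_j$;
\item[\textup{(ii)}] the condition number of $Q_j^{1/2}$ is at most $v_3/v_0$;
\item[\textup{(iii)}] $\sum_jd_j\,\mathrm{Law}((Q_j)_{[2]})=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We first prove the analogue of (iii) for Hermitian matrices, and then pass to real ones. The second step was suggested by the relation between real and complex spherical functions in Flensted-Jensen \cite{FJ}, but the argument below is direct.

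Let $\xi_i:=v_i(v_0v_1v_2v_3)^{-1/3}$ and $X_j:=\diag(\xi_i:i\ne j)$, so that $\det X_j=1/v_j$. Let $H_j:=UX_jU^*$, where $U$ is a Haar distributed unitary matrix. Let $\Delta_j$ be the product of the three positive differences of the eigenvalues of $X_j$.

The corner $(H_j)_{[2]}$ has a unitarily invariant law. Its eigenvalues $y_1<y_2$ have density $2(y_2-y_1)/\Delta_j$ on the set where they interlace those of $X_j$ (Baryshnikov \cite{Ba}, Proposition 4.2). With $I_i:=(\xi_{i-1},\xi_i]$, these sets are, up to null sets and for $j=0,1,2,3$ in turn,
\[
I_2\times I_3,\qquad(I_1\cup I_2)\times I_3,\qquad I_1\times(I_2\cup I_3),\qquad I_1\times I_2 .
\]
The alternating sum of their indicators is zero, and $(-1)^jd_j/\Delta_j$ does not depend on $j$. Thus
\begin{equation}\label{eq:herm}
\sum_jd_j\,\mathrm{Law}((H_j)_{[2]})=0 .
\end{equation}

Fix $j$ and write $H=H_j$. The transpose $H^T$, taken without conjugation, is Hermitian with the same eigenvalues as $H$. The complex symmetric matrix $H^TH$ is similar to $H^{1/2}H^TH^{1/2}$. So its eigenvalues are real, lie in $[\xi_0^2,\xi_3^2]$, and have product $v_j^{-2}$. Let $Q_j$ be the diagonal matrix of these eigenvalues, conjugated by an independent uniform rotation. Then (i) and (ii) hold. We claim that, for every polynomial $q$ in the entries of a symmetric $2\times2$ matrix,
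\begin{equation}\label{eq:transfer}
\E\,q((Q_j)_{[2]})=\E\,q\bigl((H^TH)_{[2]}\bigr)=\E\,q\bigl(H_{[2]}^TH_{[2]}\bigr).
\end{equation}

To prove the first equality, let $\bar q(Y):=\E\,q((OYO^T)_{[2]})$. This is an orthogonally invariant polynomial on real symmetric matrices. Hence it equals a polynomial in the coefficients of the characteristic polynomial of $Y$. That polynomial identity remains valid for complex symmetric $Y$. So $\bar q(Q_j)=\bar q(H^TH)$. Now take expectations, and use the facts that $OH^THO^T=(OHO^T)^T(OHO^T)$ and that $OHO^T$ has the law of $H$.

To prove the second, write $(H^TH)_{[2]}=H_{[2]}^TH_{[2]}+\zeta\zeta^T$ with $\zeta:=(H_{31},H_{32})^T$. Conjugation by $\diag(1,1,e^{i\phi})$ preserves the law of $H$, fixes $H_{[2]}$, and multiplies $\zeta\zeta^T$ by $e^{2i\phi}$. Averaging over $\phi$ removes every term that involves $\zeta$.

By (\ref{eq:herm}) and (\ref{eq:transfer}), the signed measure in (iii) annihilates all polynomials. It has compact support, so it is zero.
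\end{proof}

\begin{theorem}\label{thm:three}
Let $M$ and $\tilde M$ be finite nonzero measures on $(0,\infty)$ with finite third moments. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] There are populations with size measures $M$ and $\tilde M$ and the same section measure.
\item[\textup{(ii)}] $\int v^p\dd M=\int v^p\dd\tilde M$ for $p=1,2,3$.
\item[\textup{(iii)}] For every particle $K_0$, there are populations as in \textup{(i)} that consist of linear images of $K_0$.
\end{itemize}
If both measures are concentrated on $[\alpha,\beta]$, with $\alpha>0$, then the linear maps in \textup{(iii)} can be taken to have condition number at most $\beta/\alpha$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). By Proposition \ref{prop:rot}, every population satisfies the classical relations
\[
m_1=S_\mu(a_1),\qquad m_2=2S_\mu(a_2),\qquad m_3=2S_\mu(b_2).
\]
So (i) implies (ii).

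Assume (ii), and rescale $K_0$ to have volume one. The common part $M\wedge\tilde M$ can be realized in both populations by taking $Q=v^{-2/3}I$. If nothing remains, we are done. Otherwise we may suppose that $M$ and $\tilde M$ are mutually singular. After multiplying both by a constant, write
\[
v\,(M-\tilde M)(\mathrm dv)=s(v)\,\rho(\mathrm dv),
\]
where $\rho$ is a probability measure and $s=\pm1$. The three functions $s(v)$, $s(v)v$ and $s(v)v^2$ have mean zero under $\rho$.

We use the following result of Winkler \cite{Wi}, Theorems 2.1 and 3.1. A probability measure on $(0,\infty)$ that gives mean zero to $k$ integrable functions is a mixture of probability measures with the same property and at most $k+1$ atoms. Thus $\rho=\int\rho_t\,\pi(\mathrm dt)$, where each $s\rho_t$ is nonzero, has at most four atoms, and annihilates the quadratics. Vandermonde matrices are nonsingular, so there are exactly four atoms, and
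\[
s\rho_t=\gamma_t\sum_jd_j(t)\,\delta_{v_j(t)}
\]
for a scalar $\gamma_t$. With $Q_j(t)$ from Proposition \ref{prop:four}, set
\[
\lambda^\pm:=\int\sum_j\bigl(\gamma_td_j(t)\bigr)^\pm\,\mathrm{Law}(Q_j(t))\,\pi(\mathrm dt).
\]
By part (i) of that proposition, $Q\mapsto(\det Q)^{-1/2}$ carries $\lambda^\pm$ to $\mathbf 1\{s=\pm1\}\rho$. So $\mu_{\lambda^+}$ and $\mu_{\lambda^-}$ have size measures $M$ and $\tilde M$. By part (iii), $\lambda^+$ and $\lambda^-$ have the same corner distribution, so Proposition \ref{prop:corner} shows that the section measures agree. Part (ii) gives the last assertion.
\end{proof}

For example, take $M=4\delta_1+4\delta_3$ and $\tilde M=6\delta_2+\delta_4$. With suitable random shapes, eight ellipsoids of volumes $1$ and $3$ have the same section measure as seven ellipsoids of volumes $2$ and $4$.

More generally, take the positive and negative parts of $\sum_jd_jv_j^{-1}\delta_{v_j}$, with $v_0<x_0<v_1$, and let $v_0\downarrow0$. Then $F(x_0)=0$, while $\tilde F(x_0)\to1$ and $\tilde N/N\to\infty$. Even a small departure from the sphere has a cost.

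\begin{corollary}\label{cor:near}
Let $F$ have compact support in $(0,\infty)$ and a density that is at least $c>0$ near $x_0$. For all small $\delta>0$ there are two populations of ellipsoids, with axis ratios at most $1+\delta$ and the same section measure, whose volume distributions are $F$ and $\tilde F$, where the densities differ by at most $c$ and
\[
|F(x_0)-\tilde F(x_0)|=c\,x_0\delta/48 .
\]
\end{corollary}

\begin{proof}
Let $\eta:=x_0\delta/3$ and $I:=[x_0-\eta,x_0+\eta]$. For $\delta\le1$, the endpoints of $I$ have ratio at most $1+\delta$. On $I$, add $cP_5((v-x_0)/\eta)$ to the density, where $P_5$ is the Legendre polynomial of degree five. This polynomial is bounded by one on $[-1,1]$, is orthogonal to the cubics, and has integral $-1/16$ over $[-1,0]$. Apply Theorem \ref{thm:three} to the restrictions of the two distributions to $I$, with $K_0$ a ball, and use balls for the volumes outside $I$.
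\end{proof}

So confidence intervals of length $O(\varepsilon_n)$, the order available for spheres, can be valid uniformly over such nearly spherical populations only if $\delta=O(\varepsilon_n)$.

\begin{remark}
The positions of the profiles need not help. Place the particles of the two populations in Theorem \ref{thm:three} by stationary Poisson processes, with sizes in $[\alpha,\beta]$. The profiles then form Poisson processes with the same intensity measure, so the entire sections have the same law.
\end{remark}

\begin{remark}
Both theorems have counterparts for projections, the sampling scheme of \cite{SW}. Consider randomly oriented star clusters of arbitrary form, whose covariance matrices $Q$ range over a compact set of positive definite matrices. The projected positions in a cluster reveal $Q_{[2]}$. Apply the results above to $\mu_\lambda$, where $\lambda$ is the law of $Q$ and $K_0$ is a ball. Two laws of $(\det Q)^{-1/2}$ are then compatible with a common law of $Q_{[2]}$ exactly when they have the same mean and variance. If $\det Q$ is assumed independent of the axis ratios, its whole law is determined.
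\end{remark}

\section{Confidence intervals}\label{sec:ci}

Condition (b) is assumed from now on. Let $\bar a_p$ and $\bar b_p$ be the averages of $a_p$ and $b_p$ over $C_1,\ldots,C_n$, and estimate $r_p$ by $\hat r_p:=\bar b_p/\bar a_p$.

\subsection{Bootstrapping $\hat r_p$}

Let $\hat r_p^*$ be the same statistic computed from $n$ profiles drawn with replacement from the data. We write $\Rightarrow$ for convergence in distribution, and $x\asymp y$ when $x/y$ is bounded above and below by positive constants.

\begin{theorem}\label{thm:boot}
Suppose that \textup{(a)} and \textup{(b)} hold.
\begin{itemize}
\item[\textup{(i)}] For $p\ge1$,
\[
\sqrt n\,(\hat r_p-r_p)\Rightarrow\mathcal N\bigl(0,\operatorname{Var}(b_p-r_pa_p)/(\E a_p)^2\bigr).
\]
\item[\textup{(ii)}] If \textup{(c)} also holds, then there are constants $s_n\asymp\varepsilon_n$ such that the estimator of the mean volume satisfies
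\[
(\hat r_0-r_0)/s_n\Rightarrow\mathcal N(0,1).
\]
\item[\textup{(iii)}] In both cases the conditional distribution of $\hat r_p^*-\hat r_p$, with the same normalization, converges to the same limit in probability.
\end{itemize}
\end{theorem}

\begin{proof}
For $p\ge1$ the functions $a_p$ and $b_p$ are bounded. The assertions follow from the central limit theorem, its bootstrap version (Bickel and Freedman \cite{BF}), and the delta method.

For $p=0$ we need the tail of $A:=a_0(C_1)$. Consider a section with normal $u$. Let $t_+$ and $t_-$ be its distances from the supporting planes with outer normals $u$ and $-u$, and let $t:=\min(t_+,t_-)$.

Move the outer normal of $K$ away from $u$ along a great circle. When it makes the angle $\vartheta$ with $u$, the height of the corresponding boundary point decreases at rate $\varrho\sin\vartheta$, where $\varrho$ lies between the principal radii of curvature. Integrating and using (c), we find at every boundary point of the profile that
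\[
t_\pm\asymp1\mp\cos\vartheta,\qquad\text{and hence}\qquad t\asymp\sin^2\vartheta .
\]
Meusnier's theorem now gives $\kappa\asymp t^{-1/2}$. Since $\int\kappa\dd s=2\pi$, it follows that $a_0\asymp t^{-1/2}$ and that the perimeter is $O(t^{1/2})$. In particular, $b_0\le\pi a_0\diam(C)^3$ is bounded. The widths $t_++t_-$ are bounded below, so $P_\mu\{t\le\epsilon\}=2\epsilon N/S_\mu(1)$ for small $\epsilon$. Thus
\[
P\{A>x\}\asymp x^{-2}\qquad\text{as }x\to\infty .
\]

Let $x_n:=n^{1/2}(\log n)^{1/4}$ and $\tau_n^2:=\E[A^2;A\le x_n]$, so that $\tau_n^2\asymp\log n$. Then
\[
nP\{A>x_n\}\to0,\qquad \E[A;A>x_n]=o(n^{-1/2}),\qquad x_n=o(\sqrt n\,\tau_n).
\]
The Lindeberg--Feller theorem, applied to the truncated variables, gives $\sqrt n(\bar a_0-\E A)/\tau_n\Rightarrow\mathcal N(0,1)$. The error of $\bar b_0$ is $O_P(n^{-1/2})$, which is negligible in comparison. So (ii) holds with $s_n:=r_0\tau_n/(\sqrt n\,\E A)$.

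For (iii), note that $\E[A^4;A\le x_n]\le x_n^2\tau_n^2=o(n\tau_n^4)$. By Chebyshev's inequality, the sample variance of the $a_0(C_i)$ is $\tau_n^2(1+o_P(1))$. Their maximum is $o_P(\sqrt n\,\tau_n)$. So the conditional Lindeberg condition holds in probability, and $\sqrt n(\bar a_0^*-\bar a_0)/\tau_n$ has a standard normal conditional limit. The conditional variance of $\bar b_0^*$ is $O(1/n)$, and the delta method completes the proof.
\end{proof}

Bootstrap percentile intervals for the mean volume are therefore asymptotically exact, and they require neither the shapes nor $s_n$. For spheres, $a_0$ is $2\pi$ times the reciprocal radius of the profile, whose average was studied by Watson \cite{Wa}.

\subsection{Confidence bands for $F$}

Fix $0<\alpha<\beta$, a constant $D$ with $\pi D^3/6>\beta$, and $L>1/(\beta-\alpha)$. Let $\mathcal P$ consist of all populations that satisfy (b) and have volumes in $[\alpha,\beta]$ and diameters at most $D$. Let $\mathcal P_L$ be the subclass in which $F$ has a density bounded by $L$.

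Following (\ref{eq:g}), put $\hat g_j:=\hat r_1\cdots\hat r_j$. Let $J:=\lfloor\gamma\log n\rfloor$ for a constant $\gamma>0$. Let $\mathcal F_n$ be the set of distribution functions $\tilde F$ on $[\alpha,\beta]$ such that
\[
\Bigl|\int v^{j+1}\dd\tilde F-\hat g_j\int v\dd\tilde F\Bigr|\le n^{-1/5}\int v\dd\tilde F,\qquad 1\le j\le J .
\]
Define $F_n^-(x)$ and $F_n^+(x)$ as the infimum and supremum of $\tilde F(x)$ over $\mathcal F_n$. Both are values of linear programs. Set them equal to $0$ and $1$ if $\mathcal F_n$ is empty or undefined.

\begin{theorem}\label{thm:band}
If $\gamma$ is small enough, depending only on $\alpha$, $\beta$ and $D$, then for all large $n$:
\begin{itemize}
\item[\textup{(i)}] $\displaystyle\inf_{\mu\in\mathcal P}P\{F_n^-(x)\le F(x)\le F_n^+(x)\text{ for all }x\}\ge1-n^{-1/4}$;
\item[\textup{(ii)}] $\displaystyle\sup_{\mu\in\mathcal P_L}\E\sup_x\{F_n^+(x)-F_n^-(x)\}=O(1/\log n)$.
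\end{itemize}
\end{theorem}

\begin{proof}
There is a constant $c_1>1$ such that, throughout $\mathcal P$ and for all $p\ge1$,
\[
a_p,\ b_p\le c_1^p\quad\text{and}\quad\E a_p,\ \E b_p\ge c_1^{-p}.
\]
The upper bounds follow from the bound on the diameters. For the lower bounds, use (\ref{eq:key}), (\ref{eq:Sa}) and $S_\mu(1)\le ND$, and note that a volume of at least $\alpha/2$ of each particle lies outside any ball of volume $\alpha/2$.

By Chebyshev's inequality, all the averages $\bar a_p$ and $\bar b_p$ with $1\le p\le J$ have relative error at most $n^{-1/4}$, except on an event of probability at most $2Jc_1^{4J}n^{-1/2}$. Off that event, for large $n$,
\[
\max_{j\le J}|\hat g_j-g_j|\le3J\max(1,\beta)^Jn^{-1/4}.
\]
For small $\gamma$ and large $n$, these two bounds are at most $n^{-1/4}$ and $n^{-1/5}$, respectively. So $F\in\mathcal F_n$ with probability at least $1-n^{-1/4}$, which proves (i).

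For (ii), suppose that $F$ and $\tilde F$ both belong to $\mathcal F_n$. Their volume-weighted versions $G$ and $\tilde G$ then have moments up to order $J$ that differ by at most $2n^{-1/5}$. Substitute
\[
v=\tfrac12(\alpha+\beta)+\tfrac12(\beta-\alpha)\cos\theta .
\]
The set $\{\theta:v\le x\}$ is an arc of the circle. By Selberg's construction (Montgomery \cite{Mon}, Chapter 1), its indicator lies between trigonometric polynomials $q^-\le q^+$ of degree at most $J$ with
\[
\int_0^{2\pi}(q^+-q^-)\dd\theta=\frac{4\pi}{J+1}.
\]
The arc is symmetric, so we may replace $q^\pm$ by their even parts. These are polynomials in $v$ with uniformly bounded Chebyshev coefficients. Their coefficients in powers of $v$ therefore have absolute sum at most $c_2^J$, where $c_2$ depends only on $\alpha$ and $\beta$. The density of $G$ is at most $L\beta/\alpha$, and $|\mathrm dv/\mathrm d\theta|\le\beta$. So, for small $\gamma$,
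\[
|\tilde G(x)-G(x)|\le\int(q^+-q^-)\dd G+2c_2^Jn^{-1/5}=O(1/\log n),
\]
uniformly in $x$. Integration by parts in (\ref{eq:FG}) gives the same order for $\sup_x|\tilde F(x)-F(x)|$. On the event $F\notin\mathcal F_n$ the width is at most one, and (ii) follows.
\end{proof}

The midpoint of the band is thus an estimator of $F$ with uniform risk $O(1/\log n)$ over $\mathcal P_L$. This order cannot be improved, even at a single point.

\begin{theorem}\label{thm:lower}
Let $\alpha<x_0<\beta$. There is a constant $c>0$ such that, for all large $n$ and every estimator $T_n$,
\[
\sup_{\mu\in\mathcal P_L}P\{|T_n-F(x_0)|\ge c/\log n\}\ge1/3 .
\]
\end{theorem}

The proof, which is in the Appendix, compares two populations of ellipsoids with the same distribution of shapes. So the bound applies even to an observer who is told that distribution. In the worst case, not knowing the shapes costs nothing in the rate. For particular shapes, such as spheres, much faster rates are possible when the shape is known. We do not determine whether an estimator can adapt to them.

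\appendix
\section{Appendix: proof of Theorem \ref{thm:lower}}

In this proof let $J:=\lceil2\log n\rceil$. The constants $c_3,c_4,\ldots$ do not depend on $n$.

Let $\psi$ be a smooth even probability density supported in $[-1,1]$. Let $\chi$ be the convolution of $\mathbf 1_{[-2,2]}$ with $J$ copies of $J\psi(J\,\cdot)$; this is Ehrenpreis's cutoff. It is even, takes values in $[0,1]$, equals one on $[-1,1]$, and vanishes outside $[-3,3]$. Placing each derivative on a different factor gives
\begin{equation}\label{eq:cut}
|\chi^{(i)}|\le(c_3J)^i,\qquad 0\le i\le J .
\end{equation}

Let $\rho$ be the Radon measure on positive definite matrices of determinant one that is invariant under $Q\mapsto BQB^T$ whenever $\det B=1$. For a small fixed $\eta>0$, define
\[
\nu(\mathrm dQ):=Z^{-1}\chi\bigl((\tr Q-3)/\eta\bigr)\rho(\mathrm dQ),
\]
where $Z$ makes $\nu$ a probability measure. Then $Z\ge\rho\{\tr Q\le3+\eta\}>0$. Define densities on $[\alpha,\beta]$ by
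\[
f_\pm(v):=\frac1{\beta-\alpha}\pm\eta\,\chi\Bigl(\frac{v-x_0}{\eta}\Bigr)\sin\{\omega(v-x_0)\},\qquad\omega:=c_4J,
\]
where $c_4$ is a large constant.

Let $K_0$ be the ball of volume one. Let $\mu_\pm$ be the law of $v^{1/3}Q^{-1/2}K_0$, where $v\sim f_\pm$ and $Q\sim\nu$ are independent. The support of $\nu$ shrinks to the identity as $\eta\to0$. So $\mu_\pm\in\mathcal P_L$ if $\eta$ is small enough.

Let $F_\pm$ be the distribution functions of $f_\pm$. Integrate by parts $J$ times, using (\ref{eq:cut}) and the fact that $\chi$ is constant near zero. For $c_4$ large enough,
\begin{equation}\label{eq:sep}
F_-(x_0)-F_+(x_0)=2\eta\int_0^\infty\chi(t/\eta)\sin(\omega t)\dd t=\frac{2\eta}{\omega}+O(e^{-J})\asymp\frac1{\log n}.
\end{equation}

It remains to show that the two samples cannot be told apart. For $0\le h\le1$, Proposition \ref{prop:corner} gives
\[
S_{\mu_\pm}(h)=\iint v\,\Psi_h(v^{-2/3}Q_{[2]})\,\nu(\mathrm dQ)\,f_\pm(v)\dd v .
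\]
Let $B_v:=\diag(v^{-1/3},v^{-1/3},v^{2/3})$. The map $Q\mapsto B_vQB_v$ preserves $\rho$ and multiplies the corner by $v^{-2/3}$. Changing variables,
\begin{equation}\label{eq:diff}
S_{\mu_+}(h)-S_{\mu_-}(h)=\frac{2\eta}Z\int\Psi_h(Q_{[2]})\int\Phi_Q(v)\sin\{\omega(v-x_0)\}\dd v\,\rho(\mathrm dQ),
\end{equation}
where
\[
\Phi_Q(v):=v\,\chi\Bigl(\frac{v-x_0}\eta\Bigr)\,
\chi\Bigl(\frac{v^{2/3}(Q_{11}+Q_{22})+v^{-4/3}Q_{33}-3}{\eta}\Bigr).
\]
The function $\Phi_Q$ has compact support in $(\alpha,\beta)$. It vanishes identically unless $Q$ lies in a fixed compact set, and on that set $\Psi_h$ is bounded uniformly in $h$.

To bound $\Phi_Q^{(J)}$ at a point $v\in[\alpha,\beta]$, replace each occurrence of $\chi$ by its Taylor polynomial of degree $J$ about the value of its argument at $v$. This leaves the $J$th derivative at $v$ unchanged. By (\ref{eq:cut}), the resulting function is holomorphic and bounded by $e^{c_5J}$ on the complex disc of radius $\alpha/2$ about $v$. Cauchy's estimate gives
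\[
|\Phi_Q^{(J)}(v)|\le(c_6J)^J,
\]
where $c_6$ does not depend on $c_4$.

Take $c_4\ge ec_6$, and integrate by parts $J$ times in the inner integral of (\ref{eq:diff}). This shows that (\ref{eq:diff}) is $O(e^{-J})=O(n^{-2})$, uniformly in $h$. The total masses $S_{\mu_\pm}(1)$ are bounded below. So the total variation distance between $P_{\mu_+}$ and $P_{\mu_-}$ is $O(n^{-2})$, and the distance between the laws of the two samples is $O(1/n)$.

Choose $c$ so that $2c/\log n$ is smaller than the difference in (\ref{eq:sep}) for all large $n$. The two events $\{|T_n-F_\pm(x_0)|<c/\log n\}$ are then disjoint. Their probabilities, under $\mu_+$ and $\mu_-$ respectively, therefore sum to at most $1+O(1/n)$. So one of the complementary events has probability at least $1/3$ for large $n$. \qed

\end{document}
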